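\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\operatorname{curl}^T\operatorname{curl}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Elementary proofs for shallow shells]{Elementary proofs for the Monge-Amp\`ere constrained theory of shallow shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler derivation of the $\Gamma$-limit found by Lewicka, Mahadevan and Pakzad for elastic shells of thickness $h$ and depth $h^\alpha$, $0<\alpha<1$, including the matching and density theorems on which it rests. Matching of isometries is reduced to one quadratic fixed point equation. Convexity, up to sign, of $W^{2,2}$ solutions of the Monge-Amp\`ere equation follows by applying the gradient flow to smooth approximations without saddle points, and their smoothness follows from the maximum modulus principle.
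\end{abstract}

\maketitle

\section{Introduction}

A thin shell bends much more easily than it stretches, so under weak loads its mid-surface deforms almost isometrically. When the mid-surface is the graph of a small function, the trace of this constraint in the vanishing thickness limit is that the Hessian determinant of the height is preserved. For plates, this was justified by Friesecke, James and M\"uller \cite{FJM2}. For shells of thickness $h$ around the graph of $h^\alpha v_0$, with $0<\alpha<1$ and $\det\nabla^2v_0$ a positive constant, the $\Gamma$-limit was obtained by Lewicka, Mahadevan and Pakzad \cite{LMP}. It is a linear bending energy, restricted to the $W^{2,2}$ solutions of $\det\nabla^2v=\det\nabla^2v_0$.

The derivation in \cite{LMP} has two ingredients. The first is the matching of regular solutions with exact isometries. It is proved by computing the Gauss curvature of an auxiliary metric, making it vanish by the implicit function theorem, immersing the flat metric and estimating the immersion; see also \cite{LOP}. The second is the density of smooth solutions. Here the obstacle is that $\nabla^2v$ might be positive definite on one set and negative definite on another. Following \v{S}ver\'ak \cite{Sve}, this is excluded through the Iwaniec--\v{S}ver\'ak factorization theorem \cite{IS} and Ball's convexity criterion \cite{Ball}. Smoothness is then deduced from Luzin's condition (N), the Aleksandrov--Heinz theorem and Caffarelli's estimates \cite{Caf}. More recently, Guerra and Tione \cite{GuT} used gradient flows and critical groups to prove constancy of the index of quasiregular Hessians in every dimension, and to reprove Ball's criterion. They too start from the openness and discreteness of mappings of finite distortion, and from the smallness of their branch sets.

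The proofs below need none of these theorems. The main observation is that the mollifications of a solution have no saddle points at all, once they are tilted by suitable small linear functions. The gradient flow can therefore be run on smooth functions, without knowing that the original gradient is discrete or locally injective anywhere. Beyond basic Sobolev theory, our proof of density uses the area and degree formulas for smooth maps and elementary complex analysis. Our proof of matching uses the Poincar\'e lemma, the linear Dirichlet problem on a disc and the contraction principle.

Several steps adapt known ideas. The iteration in Section \ref{s-match} follows Nirenberg's scheme for the Weyl problem \cite{Ni}, which was applied to convex shells in \cite{LMoP}. Isometries of finite order were used for recovery sequences in \cite{HLP}. The change of variables in Section \ref{s-dens} is Lewy's \cite{Lewy}, as used by Nitsche \cite{Nit}. In Section \ref{s-conv}, the continuity argument goes back to Vodopyanov and Goldstein \cite{VG}, the $\log\log$ estimate to Manfredi and Villamor \cite{MV}, and Lemma \ref{flow} is a form of the mountain pass principle, localized as in \cite{GuT}. The dilation argument and the form of the recovery sequence are taken from \cite{LMP}.

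Sections \ref{s-set}--\ref{s-rem} contain the setting, the statements and comments on their hypotheses. We prove matching in Section \ref{s-match}, density in Sections \ref{s-dens} and \ref{s-conv}, and the upper bound in Section \ref{s-rec}. For the lower bound, \cite{LMP} refers to earlier work. We include its standard proof in Section \ref{s-low} for completeness, and claim no simplification there.

\section{Shallow shells and their energy}\label{s-set}

Throughout, $\Omega\subset\R^2$ is open, bounded and connected, and $B_r$ is the open disc of radius $r$ about $0$. We identify $\R^2$ with $\R^2\times\{0\}\subset\R^3$. The subscript $tan$ selects the first two components of a vector, or the upper left $2\times2$ block of a matrix. The extension of a $2\times2$ matrix $F$ by zeros to a $3\times 3$ matrix is denoted by $F^*$.

Let $\Omega$ be Lipschitz, $v_0\in\C^2(\bar\Omega)$ and $\alpha\in(0,1)$. We write $\e=h^\alpha$, so that $h/\e\to0$ as $h\to 0$. The mid-surface is parametrized by $\phi=\id+\e v_0e_3$, and its unit normal is $n=e_3-\e\nabla v_0+O(\e^2)$ in $\C^1(\bar\Omega)$. The shell $S^h$ is the image of $\Omega^1=\Omega\times(-\frac12,\frac12)$ under the map $\Phi_h(x,t)=\phi(x)+ht\,n(x)$, which is bi-Lipschitz for small $h$. With $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_t)$, we have uniformly on $\Omega^1$:
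\begin{equation}\label{b}
b:=\nabla_h\Phi_h=(\nabla\phi+ht\nabla n\,|\,n)=(\nabla\phi\,|\,n)-\e ht(\nabla^2v_0)^*+O(\e^2h).
\end{equation}

The stored energy $W:\R^{3\times3}\to[0,\infty]$ is $\C^2$ near $SO(3)$ and vanishes on $SO(3)$. It satisfies $W(RF)=W(F)$ for $R\in SO(3)$, and $W\ge c\dist^2(\cdot,SO(3))$ with $c>0$. Thus:
\begin{equation}\label{taylor}
W(\Id+F)=\tfrac12\Q_3(F)+o(|F|^2),
\end{equation}
where the quadratic form $\Q_3$ depends only on $\sym F$ and is positive definite on symmetric matrices. For $F\in\R^{2\times 2}$ we set $\Q_2(F)=\min_{d\in\R^3}\Q_3(F^*+d\otimes e_3)$. The minimizing $d$ is linear in $F$.

We describe a deformation $u\in W^{1,2}(S^h,\R^3)$ by $y=u\circ\Phi_h$. Its elastic energy, and its total energy under the vertical load $h^{\alpha+2}f$ with $f\in L^2(\Omega)$, are:
\begin{gather*}
I^h(y)=\frac1h\int_{S^h}W(\nabla u)=\int_{\Omega^1}W(\nabla_hy\,b^{-1})\det b,\\
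J^h(y)=I^h(y)-\e h^2\int_{\Omega^1}fy_3\det b.
\end{gather*}
The relevant energy scale is $(\e h)^2=h^{2\alpha+2}$, and the limiting functional is:
$$\mathcal J_{v_0}(v)=\frac1{24}\int_\Omega\Q_2(\nabla^2v-\nabla^2v_0)-\int_\Omega fv.$$
Deformations $y^h$ are related to a limiting height $v$ through:
\begin{equation}\label{conv}
\begin{split}
&y^h\to x\quad\text{in }W^{1,2}(\Omega^1,\R^3),\\
&V^h:=\frac1\e\int_{-1/2}^{1/2}\big(y^h(x,t)-x\big)\,dt\to ve_3\quad\text{in }W^{1,2}(\Omega,\R^3).
\end{split}
\end{equation}

\section{The main results}

The four statements below are Theorems 3.1, 3.2, 3.4 and 3.5 of the 2013 preprint \cite{LMP}, read as explained in Section \ref{s-rem}. We begin with matching and density.

\begin{theorem}\label{match}
Let $\Omega$ be Lipschitz and simply connected, and let $0<\beta<1$. Suppose that $v,v_0\in\C^{2,\beta}(\bar\Omega)$ satisfy $\det\nabla^2v=\det\nabla^2v_0\ge c_0>0$. Then there is a bounded family $\{w_\e\}_{\e>0}$ in $\C^{2,\beta}(\bar\Omega,\R^3)$ such that the maps $\id+\e ve_3+\e^2w_\e$ and $\id+\e v_0e_3$ induce the same metric on $\Omega$.
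\end{theorem}

\begin{theorem}\label{dens}
Let $\Omega$ be star-shaped with respect to a ball, and let $c_0>0$. Every $u\in W^{2,2}(\Omega)$ with $\det\nabla^2u=c_0$ a.e. is a strong $W^{2,2}$ limit of $\C^\infty(\bar\Omega)$ solutions of the same equation.
\end{theorem}

The next two theorems together identify the $\Gamma$-limit.

\begin{theorem}\label{lower}
Let $\Omega$ be Lipschitz, $v_0\in\C^2(\bar\Omega)$, $0<\alpha<1$, and assume that $I^h(y^h)\le Ch^{2\alpha+2}$. After composing each $y^h$ with a rigid motion and passing to a subsequence, \eqref{conv} holds for some $v\in W^{2,2}(\Omega)$ with $\det\nabla^2v=\det\nabla^2v_0$, and:
$$\liminf_{h\to0}h^{-(2\alpha+2)}J^h(y^h)\ge\mathcal J_{v_0}(v).$$
\end{theorem}

\begin{theorem}\label{upper}
Let $\Omega$ be star-shaped with respect to a ball, let $0<\alpha<1$, and let $v_0\in\C^2(\bar\Omega)$ satisfy $\det\nabla^2v_0\equiv c_0>0$. For each $v\in W^{2,2}(\Omega)$ with $\det\nabla^2v=c_0$ a.e., there are $y^h\in W^{1,2}(\Omega^1,\R^3)$ satisfying \eqref{conv} and:
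$$\lim_{h\to0}h^{-(2\alpha+2)}J^h(y^h)=\mathcal J_{v_0}(v).$$
\end{theorem}

\section{Remarks on the hypotheses}\label{s-rem}

\begin{remark}
In \cite{LMP}, boundary regularity is left implicit in the matching theorem and in the lower bound. It enters there through the Dirichlet problem in $\C^{2,\beta}(\bar\Omega)$ and through geometric rigidity. We ask only for a Lipschitz boundary. This is automatic when $\Omega$ is star-shaped with respect to a ball \cite[Section 1.1.8]{Maz}.

Theorem \ref{match} fails without some such assumption. Let $\Omega$ be the annulus $1<r<2$ with a radial segment removed, let $v_0=r^2/2$, and let $v$ be radial with $v'=\sqrt{1+r^2}$. Both Hessian determinants equal $1$. Matching would give $2\sym\nabla (w_\e)_{tan}=-e_r\otimes e_r+O(\e)$ on the closed annulus. The mean $a(r)$ of $w_\e\cdot e_r$ over the circle of radius $r$ would then satisfy both $2a'=-1+O(\e)$ and $a/r=O(\e)$, which is impossible.
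\end{remark}

\begin{remark}
Theorem \ref{upper} assumes only $v_0\in\C^2(\bar\Omega)$, which is less than Theorem \ref{match} requires. Corollary \ref{finite} covers this difference. In Theorem \ref{lower}, the energy $J^h$ must be evaluated after the rigid motions are applied, because the load term, unlike $I^h$, is not invariant under them.
\end{remark}

\section{A quadratic fixed point equation: a proof of Theorem \ref{match}}\label{s-match}

In this section $\e>0$ is a free parameter, and $\Omega$ and $v$ are as in Theorem \ref{match}. For $k=0,1,2$, let $X^k$ denote either $\C^{k,\beta}(\bar\Omega)$ (the H\"older case) or $\bigcap_{p<\infty}W^{k,p}(\Omega)$ (the Sobolev case). These spaces are closed under multiplication. We assume that $v_0\in X^2$ and $\det\nabla^2v_0=\det\nabla^2v$.

Write $[a,a']=\cof\nabla^2a:\nabla^2a'$, so that $[a,a]=2\det\nabla^2a$. For a symmetric field $B$, write $\cc B=\partial_{11}B_{22}-2\partial_{12}B_{12}+\partial_{22}B_{11}$. In the following identity the third derivatives cancel, so it extends from smooth functions to $a,a'\in W^{2,2}$:
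\begin{equation}\label{cancel}
\cc\,\sym(\nabla a\otimes\nabla a')=-[a,a'].
\end{equation}

\begin{lemma}\label{linear}
There are linear operators $\mathcal P$ and $\mathcal S$ with values in $X^2$, bounded in the H\"older case, such that:
\begin{itemize}
\item[(i)] $\sym\nabla(\mathcal PB)=B$ for every symmetric $B\in X^1$ with $\cc B=0$,
\item[(ii)] $[v,\mathcal Sg]=g$ for every $g\in X^0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The field $(\partial_1B_{12}-\partial_2B_{11},\,\partial_1B_{22}-\partial_2B_{12})$ is curl-free, hence equal to $\nabla\theta$. The fields $(B_{11},B_{12}-\theta)$ and $(B_{12}+\theta,B_{22})$ are then curl-free, and their potentials are the two components of $\mathcal PB$. We take all potentials with zero mean. Since $\Omega$ is Lipschitz, each integration gains one derivative, with the corresponding bound.

(ii) The values of $\cof\nabla^2v$ lie in a compact convex set of definite matrices. Extend this field in $\C^{0,\beta}$ to a disc $D\supset\bar\Omega$, and compose it with the nearest point projection onto that set. This extends $[v,\cdot]$ to an operator on $D$ which has H\"older coefficients and is, up to sign, uniformly elliptic. Extend $g$ by a bounded linear extension operator in the H\"older case, and by zero in the Sobolev case. Let $\mathcal Sg$ be the restriction to $\Omega$ of the unique solution with zero boundary data on $\partial D$, given by \cite[Theorems 6.14 and 9.15]{GT}. By uniqueness, it does not depend on $p$.
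\end{proof}

\begin{proof}[Proof of Theorem \ref{match}]
{\bf 1.} Put $\xi=\id+\e ve_3+\e^2w$ and $\phi=\id+\e v_0e_3$. The metric defect $E_\e(w)=(\nabla\xi)^T\nabla\xi-(\nabla\phi)^T\nabla\phi$ equals:
\begin{equation*}
\begin{split}
E_\e(w)={}&\e^2\big(2\sym\nabla w_{tan}+\nabla v\otimes\nabla v-\nabla v_0\otimes\nabla v_0\big)\\
&+2\e^3\sym(\nabla v\otimes\nabla w_3)+\e^4(\nabla w)^T\nabla w.
\end{split}
\end{equation*}
Define the in-plane field $w^0=\frac12\mathcal P(\nabla v_0\otimes\nabla v_0-\nabla v\otimes\nabla v)$. For $\R^3$-valued $w,w'\in X^2$, define the bilinear map $z=\mathcal B(w,w')$ by:
$$z_3=-\frac12\,\mathcal S\sum_{i=1}^3[w_i,w_i'],\qquad
z_{tan}=-\mathcal P\sym\Big(\nabla v\otimes\nabla z_3+\frac12(\nabla w)^T\nabla w'\Big).$$
By \eqref{cancel}, both arguments of $\mathcal P$ are annihilated by $\cc$, so these definitions make sense. Finally, let:
$$\Psi_\e(w)=w^0+\mathrm{diag}(\e^2,\e^2,\e)\,\mathcal B(w,w).$$
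Substitution in the formula for $E_\e$ gives:
\begin{equation}\label{defect}
E_\e(\Psi_\e(w))=\e^4\Big(\big(\nabla\Psi_\e(w)\big)^T\nabla\Psi_\e(w)-(\nabla w)^T\nabla w\Big).
\end{equation}

{\bf 2.} In the H\"older case $\mathcal B$ is bounded. Hence, for $\e$ below some $\e_0>0$, the map $\Psi_\e$ is a contraction of the closed unit ball about $w^0$ into itself. Its fixed point $w_\e$ satisfies $E_\e(w_\e)=0$ by \eqref{defect}. For $\e\ge\e_0$, take $w_\e=\e^{-1}(v_0-v)e_3$.
\end{proof}

\begin{corollary}\label{finite}
Suppose that in Theorem \ref{match} we only have $v_0\in\C^2(\bar\Omega)$. Then for each $k\ge1$ there is a bounded family $\{w_\e\}_{0<\e<1}$ in $W^{2,4}(\Omega,\R^3)$ with $\|E_\e(w_\e)\|_{L^\infty}\le C\e^{k+4}$.
\end{corollary}

\begin{proof}
Use Step 1 in the Sobolev case, and set $w^{j+1}=\Psi_\e(w^j)$. Each $w^j$ is a polynomial in $\e$ with coefficients in $X^2\subset\C^1(\bar\Omega)$. By bilinearity and induction, $w^j-w^{j-1}$ is divisible by $\e^j$. Take $w_\e=w^k$ and apply \eqref{defect}.
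\end{proof}

\section{Regularity and density: a proof of Theorem \ref{dens}}\label{s-dens}

We need the following convexity theorem from \cite{Sve,LMP}. Its new proof occupies Section \ref{s-conv}.

\begin{theorem}\label{convex}
Let $u\in W^{2,2}(\Omega)$ satisfy $\det\nabla^2u\ge c_0>0$ a.e. Then $u\in\C^1(\Omega)$, and on each disc in $\Omega$ either $u$ or $-u$ is strictly convex.
\end{theorem}

\begin{corollary}\label{smooth}
If $u\in W^{2,2}(\Omega)$ and $\det\nabla^2u=c_0>0$ a.e., then $u\in\C^\infty(\Omega)$.
\end{corollary}

\begin{proof}
{\bf 1.} Fix $x_0\in\Omega$ and a disc $D\Subset\Omega$ of radius $R$ about $x_0$. Multiplying $u$ by a constant, we may assume that $c_0=1$ and that $u$ is convex near $\bar D$. The mollifications $u_j$ are convex on $\bar D$ and converge to $u$ in $\C^1(\bar D)$ and in $W^{2,2}(D)$.

By convexity, the maps $T=\id+\nabla u$ and $T_j=\id+\nabla u_j$ do not decrease distances. So $T_j$ is a diffeomorphism of $D$ onto an open set containing the disc of radius $R$ about $T_j(x_0)$. For large $j$, the inverses $S_j$ are therefore defined and $1$-Lipschitz on the disc $U$ of radius $R/2$ about $T(x_0)$. A subsequence converges uniformly to a map $S:U\to\bar D$ with $T\circ S=\id$. Since $T$ is injective, $S(T(x_0))=x_0$.

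{\bf 2.} Let $H_j=2S_j-\id$ and $A=\nabla^2u_j(x)$. The matrix $\nabla H_j(T_j(x))=2(\Id+A)^{-1}-\Id$ is symmetric, with eigenvalues in $[-1,1]$ and with trace $2(1-\det A)/\det(\Id+A)$. Changing variables, we get:
$$\int_U|\operatorname{div}H_j|\le2\int_D|1-\det\nabla^2u_j|\to0.$$
Thus $H=2S-\id$ is $1$-Lipschitz, curl-free and divergence-free. Its complex conjugate $\omega$ is then holomorphic, with $|\omega'|\le1$ and $\det\nabla S=\frac14(1-|\omega'|^2)$.

If $|\omega'|=1$ at some point, then $\omega'$ is constant by the maximum modulus principle. In that case $S$ is a singular affine map, contrary to $T\circ S=\id$. Hence $S$ is a smooth local diffeomorphism, and its inverse $T$ is smooth near $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Place the center of the ball at $0$, so that $\lambda\bar\Omega\subset\Omega$ for $0<\lambda<1$. The functions $\lambda^{-2}u(\lambda x)$ solve the same equation, and they belong to $\C^\infty(\bar\Omega)$ by Corollary \ref{smooth}. By continuity of dilations in $L^2$, they converge to $u$ in $W^{2,2}(\Omega)$ as $\lambda\to1$.
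\end{proof}

\section{Functions without saddles: a proof of Theorem \ref{convex}}\label{s-conv}

We start with a lemma on smooth functions.

\begin{lemma}\label{flow}
Let $g$ be smooth on $\bar B_R$, with $\det\nabla^2g>0$ at each critical point. Suppose that, for some $\rho,\delta>0$ with $\rho+\delta<R$:
\begin{equation}\label{barrier}
|g|<\delta^2/2\quad\text{on }\bar B_\rho,\qquad|\nabla g|>\delta\quad\text{on }\bar B_R\setminus B_{R-\delta}.
\end{equation}
Then every critical point $a\in B_\rho$ minimizes or maximizes $g$ over $B_\rho$.
\end{lemma}

\begin{proof}
The critical points are nondegenerate local extrema, so there are finitely many. Replacing $g$ by $-g$ if necessary, let $a$ be a local minimum. Let $U$ be the connected set obtained from $B_\rho$ by removing the local maxima, and follow the flow $\dot x=-\nabla g(x)$ from a point of $U$.

A trajectory reaching $\partial B_R$ loses at least $\delta^2$ in height while crossing the annulus, so it enters $\{g<g(a)\}$ before it exits. Any other trajectory converges to a critical point, which cannot be a local maximum because $g$ decreases along the flow. Hence $U$ is the disjoint union of the following sets:
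\begin{itemize}
\item the set $U_-$ of points whose trajectories enter $\{g<g(a)\}$ within $B_R$,
\item for each local minimum $q$ with $g(q)\ge g(a)$, the set $U_q$ of points whose trajectories stay in $B_R$ and converge to $q$.
\end{itemize}
These sets are open, since the flow is continuous and nondegenerate minima attract their neighborhoods. As $a\in U_a$, connectedness gives $U_-=\emptyset$. So $g\ge g(a)$ on $U$, and by continuity on $B_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Write $F=\nabla u$. In Steps 1--3 we fix a point of $\Omega$, move it to $0$, and choose $B_{R_0}\Subset\Omega$. On any disc $D$, Stokes' theorem and approximation give:
\begin{equation}\label{stokes}
\int_Dda\wedge da'=0\qquad\forall a\in W^{1,2}_0(D),\quad a'\in W^{1,2}(D).
\end{equation}

{\bf 1.} \emph{The field $F$ is continuous.} For a.e. $r<R_0$, the trace of $F$ on $\partial B_r$ is absolutely continuous, and:
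$$(\osc_{\partial B_r}F)^2\le2\pi r\int_{\partial B_r}|\nabla F|^2.$$
Since $\nabla F\in L^2$ and $1/r$ is not integrable at $0$, the right hand side tends to $0$ along some sequence of such radii $r\to0$. Let $M=\max_{\partial B_r}F_1$. By \eqref{stokes} with $a=(F_1-M)^+$ and $a'=F_2$, the integral of $\det\nabla F$ over $B_r\cap\{F_1>M\}$ vanishes. Hence $F_1\le M$ a.e. in $B_r$, and the same argument applies to $-F_1$ and $\pm F_2$. The essential oscillation of $F$ on $B_r$ thus tends to $0$ with $r$. The center was arbitrary, so $u\in\C^1(\Omega)$.

Subtracting an affine function, we assume in the next two steps that $u(0)=0$ and $F(0)=0$.

\smallskip

{\bf 2.} \emph{For a.e. $r<R_0$, the field $F$ has no zero on $\partial B_r$.} Take $K>1+\max_{\bar B_{R_0}}|F|^2$ and $0<s<1$. On the disc $|p|^2<K-1$, define:
$$\Lambda_s(p)=\log\log\frac K{|p|^2+s}.$$
This is the logarithm of a positive superharmonic function, so $|\nabla\Lambda_s|^2\le-\Delta\Lambda_s$. Let $V=(\nabla\Lambda_s)\circ F$ and $\eta(x)=R_0-|x|$. By the chain rule:
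$$dV_1\wedge dF_2+dF_1\wedge dV_2=(\Delta\Lambda_s)(F)\det\nabla F\,dx.$$
Multiplying by $\eta^2$ and integrating by parts on $B_{R_0}$ through \eqref{stokes}, we obtain:
$$c_0\int\eta^2|V|^2\le-\int\eta^2(\Delta\Lambda_s)(F)\det\nabla F\le2\int\eta|V||\nabla F|.$$
Therefore $\|\eta V\|_{L^2}\le\frac2{c_0}\|\nabla F\|_{L^2}$, and so:
$$\int_0^{R_0}(R_0-r)\osc_{\partial B_r}(\Lambda_s\circ F)\,dr\le\int\eta|V||\nabla F|\le\frac2{c_0}\|\nabla F\|^2_{L^2}.$$
On a circle where $F$ has a zero but does not vanish identically, this oscillation tends to $\infty$ as $s\to0$. By Fatou's lemma, the radii of such circles form a null set. Moreover $F\ne0$ a.e., because $\nabla F=0$ a.e. on $\{F=0\}$. The claim follows.

\smallskip

{\bf 3.} \emph{The point $0$ is a local extremum of $u$.} By Steps 1 and 2 we can choose $R<R_0$, then $\delta$, then $\rho$, so that $u$ satisfies \eqref{barrier}. The mollifications $u_j$ converge to $u$ in $\C^1(\bar B_R)$, and $\det\nabla^2u_j\to\det\nabla^2u$ in $L^1(B_R)$. Let $Z_j$ be the image under $\nabla u_j$ of the set $\{x\in\bar B_R;\ \det\nabla^2u_j(x)\le0\}$. The area formula yields:
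$$|Z_j|\le\int_{B_R}(\det\nabla^2u_j)^-\to0.$$
We may thus pick $p_j\notin Z_j$ with $p_j\to0$. For large $j$, the functions $g_j(x)=u_j(x)-p_j\cdot x$ satisfy all the assumptions of Lemma \ref{flow}.

Now take $r<\rho$ such that $|F|>\sigma$ on $\partial B_r$ for some $\sigma>0$. Let $\psi\in\C_c^\infty(B_\sigma)$ be nonnegative, with $\int\psi=1$ and $\psi(0)>0$. For large $j$, the integral formula for the degree gives:
$$\deg(\nabla u_j,B_r,p_j)=\int_{B_r}\psi(\nabla u_j)\det\nabla^2u_j\to\int_{B_r}\psi(F)\det\nabla F>0.$$
So $g_j$ has a critical point in $B_r$, and by Lemma \ref{flow} this point minimizes or maximizes $g_j$ over $B_\rho$. Letting $j\to\infty$, we find a point of $\bar B_r$ which minimizes or maximizes $u$ over $B_\rho$. By Step 2 we may let $r\to0$, which proves the claim.

\smallskip

{\bf 4.} \emph{Conclusion.} Let $D\subset\Omega$ be a disc, and suppose that $(F(x)-F(x'))\cdot(x-x')=0$ for two distinct points of $D$. The derivative of $u$ along the segment $[x,x']$ has equal values at the endpoints, so it attains its maximum or its minimum at an interior point $x_0$. Subtract from $u$ its tangent plane at $x_0$. Then $u$ is monotone on the segment and vanishes at $x_0$.

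By Step 3, $u$ does not change sign near $x_0$. It must therefore vanish on a short segment issuing from $x_0$. The points of that segment are again local extrema of $u$, so $F=0$ there. This contradicts Step 2.

The continuous function $(F(x)-F(x'))\cdot(x-x')$ thus has no zero on the connected set $\{(x,x')\in D\times D;\ x\ne x'\}$. Its sign is constant, which means that $u$ or $-u$ is strictly convex on $D$.
\end{proof}

\section{The recovery sequence: a proof of Theorem \ref{upper}}\label{s-rec}

{\bf 1.} Let $v\in\C^\infty(\bar\Omega)$ satisfy $\det\nabla^2v=c_0$, let $d\in\C^\infty(\bar\Omega,\R^3)$, and put $G=(\nabla^2v_0-\nabla^2v)^*+d\otimes e_3$. It suffices to construct $y^h$ satisfying \eqref{conv} and:
\begin{equation}\label{goal}
(\e h)^{-2}J^h(y^h)\to\frac1{24}\int_\Omega\Q_3(G)-\int_\Omega fv.
\end{equation}
Indeed, the right hand side is continuous in $(v,d)\in W^{2,2}\times L^2$, and its minimum over $d$ is $\mathcal J_{v_0}(v)$. Theorem \ref{dens} and a diagonal argument then give the general case.

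\smallskip

{\bf 2.} Apply Corollary \ref{finite} with $\alpha(k+3)>1$. Let $\xi=\id+\e ve_3+\e^2w_\e$, and let $N$ be its upward unit normal. The frames $(\nabla\xi\,|\,N)$ and $(\nabla\phi\,|\,n)$ converge uniformly to $\Id$, and their Gram matrices differ by $E_\e(w_\e)^*=o(\e h)$. The polar decomposition of $(\nabla\xi\,|\,N)(\nabla\phi\,|\,n)^{-1}$ yields rotations $R^h(x)$ such that, uniformly on $\Omega$:
\begin{equation}\label{frames}
R^h\to\Id,\qquad(R^h)^T(\nabla\xi\,|\,N)=(\nabla\phi\,|\,n)+o(\e h).
\end{equation}
By Taylor's formula, $N=e_3-\e\nabla v+\e^2m$, where $m$ is a smooth function of $(\e,\nabla v,\nabla w_\e)$. Hence $m$ is bounded in $W^{1,4}\subset L^\infty$. Extend it boundedly to $W^{1,4}(\R^2)$, and call $\tilde m$ its mollification at scale $h$. The function $\mu=|\nabla\tilde m|+h^{-1}|\tilde m-m|$ then obeys:
\begin{equation}\label{mu}
\|\mu\|_{L^2(\Omega)}\le C,\qquad\|\mu\|_{L^\infty(\Omega)}\le C/h.
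\end{equation}

{\bf 3.} Define:
$$y^h=\xi+ht\,(e_3-\e\nabla v+\e^2\tilde m)+\tfrac12\e h^2t^2d.$$
We have $V^h=ve_3+\e w_\e+\frac{h^2}{24}d$, and \eqref{conv} follows. Also $y^h_3/\e\to v$ uniformly, which gives the load term in \eqref{goal}. Differentiating, we obtain pointwise:
$$\nabla_hy^h=(\nabla\xi\,|\,N)+\e ht\big(d\otimes e_3-(\nabla^2v)^*\big)+O(\e^2h\mu+\e h^2).$$
Together with \eqref{b} and \eqref{frames}, this gives:
$$(R^h)^T\nabla_hy^h\,b^{-1}=\Id+\e hG^h,\qquad G^h=tG+o(1)+O(\e\mu).$$
By \eqref{mu}, $G^h\to tG$ in $L^2(\Omega^1)$ and $\e hG^h\to0$ uniformly. Frame indifference and \eqref{taylor} now imply:
$$(\e h)^{-2}I^h(y^h)\to\frac12\int_{\Omega^1}t^2\Q_3(G)=\frac1{24}\int_\Omega\Q_3(G).$$
This proves \eqref{goal}. \qed

\section{The lower bound: a proof of Theorem \ref{lower}}\label{s-low}

We follow \cite{FJM2,LMP0}, and use the following consequence of the geometric rigidity estimate of \cite{FJM1}. It is a case of \cite[Theorem 1.6]{LMP0}, where $a^h$ is smooth; the $\C^1$ case follows by approximating each $a^h$.

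\smallskip

\noindent{\bf Theorem.} {\it Let $\Omega$ be Lipschitz and let $a^h\in\C^1(\bar\Omega,\R^{3\times3})$ satisfy $\|a^h-\Id\|_{\C^1}\le C\e$. If $\|\dist(\nabla_hy^h(a^h)^{-1},SO(3))\|_{L^2(\Omega^1)}\le C\e h$, then there are $R^h\in W^{1,2}(\Omega,SO(3))$ with $\|\nabla_hy^h-R^ha^h\|_{L^2(\Omega^1)}\le C\e h$ and $\|\nabla R^h\|_{L^2(\Omega)}\le C\e$.}

\smallskip

{\bf 1.} By \eqref{b}, the theorem applies with $a^h=(\nabla\phi\,|\,n)$, and it gives:
\begin{equation}\label{strain}
\nabla_hy^h=R^h(\Id+\e hG^h)\,b,\qquad\|G^h\|_{L^2(\Omega^1)}\le C.
\end{equation}
By the Poincar\'e inequality, after a constant rotation the fields $A^h=(R^h-\Id)/\e$ are bounded in $W^{1,2}$. A further rotation about $e_3$ by an angle $O(\e)$, and a translation, make $\int_\Omega\nabla V^h_{tan}$ symmetric and $\int_\Omega V^h=0$. Then $y^h\to x$ in $W^{1,2}$. Along a subsequence, $G^h\rightharpoonup G$ in $L^2$, and $A^h\to A$ weakly in $W^{1,2}$ and strongly in $L^4$. Since $\sym A^h=-\frac\e2(A^h)^TA^h$, the field $A$ is skew.

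\smallskip

{\bf 2.} Averaging \eqref{strain} in $t$, we get in $L^2(\Omega)$:
\begin{equation}\label{avg}
\partial_iV^h=A^h(e_i+\e\,\partial_iv_0\,e_3)+\partial_iv_0\,e_3+O(h),\qquad i=1,2.
\end{equation}
So $V^h$ converges in $W^{1,2}$ to some $V\in W^{2,2}$. The gradient of $V_{tan}$ is skew, hence constant, and the normalization forces $V_{tan}=0$. Thus $V=ve_3$, $A_{tan}=0$ and $Ae_3=\nabla v_0-\nabla v$. Since $h/\e\to0$, \eqref{avg} also gives, in $L^2$:
\begin{equation*}
\begin{split}
\frac1\e\sym\nabla V^h_{tan}\to{}&-\frac12Ae_3\otimes Ae_3+\sym(Ae_3\otimes\nabla v_0)\\
&=\frac12(\nabla v_0\otimes\nabla v_0-\nabla v\otimes\nabla v).
\end{split}
\end{equation*}
Applying $\cc$ and \eqref{cancel}, we conclude that $\det\nabla^2v=\det\nabla^2v_0$.

\smallskip

{\bf 3.} In view of \eqref{strain}, the identity $\partial_t\partial_iy^h=\partial_i\partial_ty^h$, divided by $\e h$, reads:
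$$\frac1\e R^h\partial_in+\partial_t(R^hG^hbe_i)=\partial_i\Big(A^hn+\frac{n-e_3}\e+hR^hG^hn\Big).$$
In the distributional limit, $\partial_tG_{tan}=\nabla^2v_0-\nabla^2v$. Let $\chi_h$ be the indicator function of $\{|G^h|\le1/h\}$. Then $\chi_hG^h\rightharpoonup G$ in $L^2$, and $\e h\chi_hG^h\to0$ uniformly. By \eqref{taylor} and weak lower semicontinuity:
$$\liminf_{h\to0}\frac{I^h(y^h)}{(\e h)^2}\ge\frac12\int_{\Omega^1}\Q_2(G_{tan})\ge\frac1{24}\int_\Omega\Q_2(\nabla^2v-\nabla^2v_0).$$
Finally, $\|\partial_ty^h\|_{L^2}\le Ch=o(\e)$. Hence $y^h_3/\e\to v$ in $L^2(\Omega^1)$, and the scaled load term converges to $\int_\Omega fv$. \qed

\end{document}
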